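\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}

\def\qed{\hfill \nopagebreak\rule{5pt}{8pt}\medskip}
\def\pf{\noindent {\it Proof.} }
\def\I{\mathcal{I}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{\Large\bf The Maximal Energy of Chemical Graphs\\ with Arbitrary Cyclomatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy $E(G)$ of a graph $G$ is the sum of the moduli of its adjacency eigenvalues. A chemical graph is a connected graph of maximum degree at most three. Huo, Li and Shi found the unicyclic graphs of maximal energy, and Wagner showed that $E(G)\le 4n/\pi+c_k$ for graphs of order $n$ and cyclomatic number $k$, where $c_k$ depends only on $k$. We determine this dependence for chemical graphs. We prove that
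$$E(G)\le \frac{4n}{\pi}+c\,(k-1)+8-\frac{24}{\pi},$$
where $c=0.778\ldots$ is an explicit integral, and that a path carrying $k$ pendant hexagons comes within $0.4$ of this bound whenever $k\ge2$ and $n\ge 7k-2$. In this range, a chemical graph of maximal energy has $k-O(1)$ pendant hexagons, uniformly in $n$ and $k$.\\[2mm]
Keywords: graph energy; Coulson integral formula; cyclomatic number; chemical graph\\
AMS classification 2020: 05C50, 05C35, 05C92, 15A18.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with $n$ vertices and $m$ edges. Write $A$ for its adjacency matrix, $\phi(G,x)=\det(xI-A)$ for its characteristic polynomial, and $\lambda_1,\dots,\lambda_n$ for its eigenvalues. The {\it energy} of $G$ is $E(G)=\sum_j|\lambda_j|$. The Coulson integral formula \cite{GP} expresses it as
\begin{equation}\label{coulson}
E(G)=\frac2\pi\int_0^{\infty}\log\frac{|\phi(G,ix)|}{x^n}\,\mathrm dx .
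\end{equation}
The {\it cyclomatic number} of a connected graph is $k(G)=m-n+1$. A {\it chemical graph} is a connected graph of maximum degree at most $3$. The carbon skeletons of conjugated hydrocarbons, for which the energy was introduced, are graphs of this kind.

The problem of maximizing $E(G)$ for given $n$ and $k$ has mostly been studied one value of $k$ at a time. For $k=0$ the answer is the path $P_n$ \cite{G77}. For $k=1$, let $P_n^6$ be a hexagon joined by an edge to an end of $P_{n-6}$. A conjecture of Caporossi et al.\ \cite{CC} was settled by Huo, Li and Shi \cite{HLS}, and independently by Andriantiana and Wagner \cite{AW}. Its main part reads as follows.

\begin{theo}
For $n\ge16$, no unicyclic graph of order $n$ has larger energy than $P_n^6$.
\end{theo}

Gutman and Vidovi\'c \cite{GV} searched by computer for chemical graphs of maximal energy. For $k=2$ they proposed the path $P_n^{6,6}$ with a hexagon at each end, and this was confirmed for bipartite graphs in \cite{LZ,HJLS}. For $k=3$ a graph $P_n^{6,6,6}$ was proposed in \cite{ACH}, and some bipartite cases were treated in \cite{LSWL}. The closest earlier result for general $k$ is due to Wagner \cite{W}.

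\begin{theo}
For every $k$ there is a constant $c_k$ such that $E(G)\le 4n/\pi+c_k$ for all graphs of order $n$ and cyclomatic number $k$.
\end{theo}

This leaves open how much energy an additional cycle can bring, and how the cycles should be arranged. The competition is close. Measured against $4n/\pi$, the hexagonal lattice gains about $0.60$ per cycle, and hexagons joined in a row by single edges gain about $0.75$. The Heawood graph, which has the largest energy per vertex among cubic and subcubic graphs \cite{DHK,AJZ}, gains $0.735\,(m-n)$. We show that the best arrangement is a different one, and we treat all $k$ at once.

Put $Z(y)=\frac12\bigl(y+\sqrt{y^2+4}\bigr)$ and
$$h=h(x)=\frac{x(x^2+3)}{(x^2+1)(x^2+4)},\qquad \beta=8-\frac{24}\pi=0.3605\ldots,$$
$$c=\beta+\frac2\pi\int_0^\infty\log\frac{Z(x+h)}{Z(x)}\,\mathrm dx=0.778\ldots.$$
A {\it pendant hexagon} of a chemical graph $G$ is a $6$-cycle containing at most one vertex of degree $3$. Let $q(G)\ge0$ be $k(G)$ minus the number of pendant hexagons.

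\begin{theo}\label{main}
Every chemical graph $G$ of order $n$ and cyclomatic number $k$ satisfies
$$E(G)\le\frac{4n}{\pi}+c\,(k-1)+\beta-10^{-4}q(G),$$
with equality only for $G=C_6$.
\end{theo}

For $k\ge2$ and $n\ge7k-2$, define $P_{n,k}$ as follows. Join two hexagons by a path with $n-6k$ inner vertices, and join each of the first $k-2$ inner vertices by an edge to a new hexagon. Thus $P_{n,2}=P_n^{6,6}$ and $P_{n,3}=P_n^{6,6,6}$.

\begin{coro}\label{cor}
Let $k\ge2$ and $n\ge7k-2$, and let $G$ have maximal energy among the chemical graphs of order $n$ and cyclomatic number $k$. Then
$$\frac{4n}\pi+c\,(k-1)+\beta-0.4<E(P_{n,k})\le E(G)<\frac{4n}\pi+c\,(k-1)+\beta ,$$
and $G$ has more than $k-4000$ pendant hexagons.
\end{coro}

In particular, neither $4/\pi$ nor $c$ can be lowered. We do not identify the maximizers exactly, and our proof needs the bound on the degrees. Its only numerical input is the evaluation of twelve explicit integrals, listed in Table \ref{tab}.

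The proof has two parts. A variational argument removes the dense portions of a graph, such as those resembling the Heawood graph. For the remaining graphs we bound the integrand in \eqref{coulson} at every $x$. As in \cite{HLS}, the resulting functions are compared only after integration.

\section{Preliminaries}

Throughout, $x>0$ and $z=1/Z(x)$, so that $0<z<1$ and $x=1/z-z$. The function $\log Z$ is increasing and concave on $[0,\infty)$ and vanishes at $0$. Hence $Z(y+y')\le Z(y)Z(y')$ for $y,y'\ge0$. For a positive function $f$ of $x$, put
$$\I(f)=\frac2\pi\int_0^\infty\log f(x)\,\mathrm dx .$$
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and trace norms.

Let $G$ be bipartite, with a {\it weight} $y_v$ at each vertex $v$. Put $Y=\operatorname{diag}(y_v)$ and $\Phi(G)=\det(Y+iA)$. This is affine in each weight, with $\partial\Phi(G)/\partial y_v=\Phi(G-v)$. Taking the Schur complement of one colour class shows that $\Phi(G)>0$ for positive weights. Since $\I(Z(x)/x)=4/\pi$, formula \eqref{coulson} gives
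\begin{equation}\label{norm}
E(G)-\frac{4n}\pi=\I\bigl(z^n\Phi(G)\bigr)\qquad\text{when all weights equal }x .
\end{equation}
With these weights, $z^6\Phi(C_6)=(1+z^6)^2$, so $\I((1+z^6)^2)=\beta$. Moreover,
$$\frac{\Phi(P_5)}{\Phi(C_6)}=h=\frac{z(1-z^6)}{(1+z^2)(1+z^6)} .$$

To a weighted bipartite graph $Q$ with two terminals $u\neq v$ we assign the matrix $R(Q)$ below. To a single vertex of weight $y$, serving as both terminals, we assign $R=T(y)$, and to the empty graph $R=I$. Here
$$R(Q)=\begin{pmatrix}\Phi(Q)&\Phi(Q-v)\\ \Phi(Q-u)&\Phi(Q-u-v)\end{pmatrix},\qquad T(y)=\begin{pmatrix}y&1\\1&0\end{pmatrix}.$$
Note that $\|T(y)\|=Z(|y|)$ for real $y$. Put $t(Q)=|\det R(Q)|^{1/2}$. By Jacobi's identity, $t(Q)$ is the modulus of the $(u,v)$ cofactor of $Y+iA$, that is, of a signed sum $\sum_P\pm\Phi(Q-P)$ over the $u$--$v$ paths $P$. We say that $Q$ has {\it type} $(N,\tau)$ if $\|R(Q)\|\le N$ and $t(Q)\le\tau N$.

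The usual edge recurrence for the characteristic polynomial \cite{CDS} takes the form
\begin{equation}\label{rec}
\Phi(G)=\Phi(G-uv)+\Phi(G-u-v)+2s,\qquad s=\sum_{C\ni uv}(-1)^{|C|/2+1}\Phi(G-C),
\end{equation}
where $C$ runs over the cycles through $uv$. So if two-terminal graphs are joined in series by edges, then their matrices multiply, and so do their types.

\begin{lemma}\label{ring}
Let the bipartite graph $G$ arise from $Q$ by adding an edge between the terminals. Suppose that $\|R(Q)\|\le N$ and $\tau\ge0$. If $t(Q)\le\tau N$, then $|\Phi(G)|\le N(1+\tau)^2$, even for complex weights. For positive weights it suffices that $s\le\tau N$ in \eqref{rec}.
\end{lemma}
\pf Let $s_1\ge s_2$ be the singular values of $R(Q)$. We have $\Phi(G)=\tr R(Q)+2s$ and $|s|=t(Q)=\sqrt{s_1s_2}$. The first assertion follows from
\begin{equation}\label{sv}
|\tr R(Q)|\le s_1+s_2\le N+t(Q)^2/N .
\end{equation}
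The second follows from the first if $s\ge0$. If $s<0$, then $\Phi(G)\le(\sqrt{s_1}-\sqrt{s_2})^2\le N$.\qed

We also need the non-separating ear decompositions of Mondshein and of Cheriyan and Maheshwari \cite{CM}; see \cite{S} for this formulation.

\begin{lemma}\label{ears}
Let $uv$ be an edge of a simple $3$-connected graph $H$. Then $H$ has an ear decomposition with the following properties. The initial cycle contains $u$. The last ear that has inner vertices has $v$ as its only inner vertex and does not contain $uv$. Every vertex other than $v$ has a neighbour that first appears in a later ear than it does.
\end{lemma}

Next we introduce the functions of $x$ that occur in our estimates. Let $\gamma$ be the positive root of $2\gamma^2+x\gamma=1$. Then $Z(x+\gamma)=1/\gamma$, so $\gamma\le\min\{z,1/\sqrt2\}$ and $h\le1/(x+2z)\le\gamma$. Differentiation shows that
$$\kappa:=\max_{g\ge0}\frac{Z(x+g)}{\sqrt{1+g^2}}=\frac1{\gamma\sqrt{1+\gamma^2}},$$
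the maximum being attained at $g=\gamma$. Let $\mu$ be the larger eigenvalue of $\left(\begin{smallmatrix}x^2+2&x\\x&1\end{smallmatrix}\right)$, and put
\begin{align*}
&\Lambda=(1+z^6)^2\,zZ(x+h),\qquad \rho=z^2\sup_{g\ge0}\frac{\bigl(Z(x+g)+z^4/Z(x+g)\bigr)^2}{1+g^2},\\
&P(\theta)=\theta^2(x^2+3)+2\theta(1-\theta)\mu+(1-\theta)^2\kappa^2,\\
&\sigma^2=\tfrac12\Bigl(P(z^2)+\sqrt{P(z^2)^2-4z^4}\Bigr),\qquad \omega_j^2=P(z^4)+jz^4\quad(j=2,6),\\
&\tau_1=\frac{z^4}{Z\bigl(x+\frac{x}{x^2+2}\bigr)},\qquad \tau_2=\frac{2z^5}{\rho},\\
&L(\tau)=z^2\max_{\gamma\le p\le z}\ \frac{x+2p}{1+p^2}\cdot\frac{(Z_p+\tau)^2}{Z_p},\qquad\text{where } Z_p=Z\Bigl(x+\frac1{x+2p}\Bigr).
\end{align*}
Here $\sigma,\omega_j>0$, and $c=\I(\Lambda)$. The function $Z(x+g)+z^4/Z(x+g)$ is convex in $g$, and its logarithmic derivative at $g=0$ is $h$. Taking $g=h$ in the definition of $\rho$, we get
\begin{equation}\label{rho}
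\rho\ge(1+z^6)^2(1+h^2)\ge1+2z^6+z^2(1-z^2)^2\ge1+z^4 .
\end{equation}

Table \ref{tab} lists the integrals that we need, together with sample values of the functions. The integrals were evaluated numerically, by Simpson's rule with step $0.1$ applied to
$$\I(f)=\frac2\pi\int_0^1(1+z^{-2})\log f\,\mathrm dz,$$
whose integrand is bounded. As a check, the same rule reproduces the closed forms $\I(1+z^6)=\beta/2$ and $\I(z^2\kappa^2)=\frac2\pi(6\sqrt2-3\arctan\sqrt8-4)$ to within $2\cdot10^{-5}$. We use only the weaker bounds in the last column.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l||c|c|c|c||c|c|}
\hline
$f$ & $z=0.4$ & $z=0.6$ & $z=0.8$ & $z=1$ & $\I(f)$ & bound used\\ \hline
$\Lambda$ & 1.129 & 1.298 & 1.826 & 4 & 0.7783 & $(0.7775,\,0.78)$\\
$z^2\kappa^2$ & 1.123 & 1.215 & 1.288 & 1.333 & 0.504 & $<0.51$\\
$\rho$ & 1.130 & 1.292 & 1.755 & 4 & 0.761 & $<0.763$\\
$z^2\sigma^2$ & 1.128 & 1.271 & 1.595 & 2.618 & 0.677 & $<0.68$\\
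$z^2\omega_2^2$ & 1.132 & 1.329 & 2.045 & 5 & 0.859 & $<0.86$\\
$z^2\omega_6^2$ & 1.148 & 1.516 & 3.094 & 9 & 1.147 & $<1.15$\\
$1+z^6/\sigma^4$ & 1.000 & 1.004 & 1.042 & 1.146 & 0.031 & $<0.04$\\
$(1+z^3/(\kappa\sigma^2))^2$ & 1.007 & 1.068 & 1.311 & 1.771 & 0.196 & $<0.2$\\
$L(\tau_1)$ & 1.130 & 1.296 & 1.797 & 4.063 & 0.773 & $<0.776$\\
$L(\tau_2)$ & 1.137 & 1.362 & 1.943 & 2.492 & 0.789 & $<0.791$\\
$(1+z\tau_1)^2$ & 1.007 & 1.082 & 1.532 & 4 & 0.339 & $<0.345$\\
$(1+z\tau_2)^2$ & 1.015 & 1.150 & 1.687 & 2.25 & 0.359 & $<0.362$\\ \hline
\end{tabular}
\end{center}
\caption{The integrals used in the proof.}\label{tab}
\end{table}

\section{Main results}

We begin with the lemma that removes dense portions of a graph. Its use of a low spectral moment together with $\|A\|\le3$ follows the idea of \cite{DHK}. Variational bounds on the energy are also combined with induction in \cite{KP}, there to prove a lower bound.

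\begin{lemma}\label{edge}
Let $uv$ be an edge of a bipartite chemical graph $G$, with both ends of degree $3$. Then
$$E(G)-E(G-uv)\le0.777\qquad\text{or}\qquad E(G)-E(G-u-v)\le4.875 .$$
\end{lemma}
\pf Make the biadjacency matrix square by adding zero rows or columns, with $u$ indexing a row. Write it as $SO$, where $O$ is orthogonal and $0\preceq S\preceq3I$. The unit vectors $e=e_u$ and $f=Oe_v$ satisfy
\begin{equation}\label{mom}
e^TSf=1,\qquad e^TS^2e=f^TS^2f=3,\qquad e^TS^3f\ge5,
\end{equation}
because there are at least five walks of length $3$ from $u$ to $v$. The two energy differences are $2L_1$ and $2L_2$, where
$$L_1=\tr S-\|S-ef^T\|_*,\qquad L_2=\tr S-\|(I-ee^T)S(I-ff^T)\|_* .$$
Suppose that $L_1>0.3885$ and $L_2>2.4375$. We shall use that, by testing against a plane rotation, every real square matrix $X$ satisfies
\begin{equation}\label{rot}
\|X\|_*\ge\sqrt{(X_{11}+X_{22})^2+(X_{12}-X_{21})^2}+\sum_{j\ge3}X_{jj}\ge\tr X .
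\end{equation}

Write $e=\sqrt a\,\xi+\sqrt b\,\eta$ and $f=\sqrt a\,\xi-\sqrt b\,\eta$, with $\xi,\eta$ orthonormal and $a+b=1$. Put
$$m_j=\xi^TS^j\xi,\quad n_j=\eta^TS^j\eta,\quad \Delta=m_1+n_1,\quad D=b\Delta,\quad U=\{\xi,\eta\}^\perp .$$
Since $am_1-bn_1=1$, we have $m_1=1+D$ and $n_1=a\Delta-1$.

The space $e^\perp$ is spanned by $U$ and $e'=\sqrt a\,\eta-\sqrt b\,\xi$. Similarly, $f^\perp$ is spanned by $U$ and $f'=\sqrt a\,\eta+\sqrt b\,\xi$. We have $\alpha:=e'^TSf'=\Delta-2D-1$. So \eqref{rot} gives $L_2\le\Delta-\alpha=1+2D$, and hence $D>0.718$.

In a basis starting with $\xi,\eta$, inequality \eqref{rot} gives $L_1\le\Delta-\sqrt{\Delta^2-2(1-2b)\Delta+1}$. Therefore $1.223\Delta>4D+0.849$, and
\begin{equation}\label{Delta}
\Delta>3.27D+0.694>3 .
\end{equation}

Let $V=m_2-m_1^2\ge0$ and $V'=n_2-n_1^2\ge0$. From $am_2+bn_2=3$ we get
\begin{equation}\label{V1}
V+\frac baV'=\frac2a-D\Delta .
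\end{equation}
The matrices $(3I-S)(S-\frac32I)^2$ and $S(S-\frac32I)^2$ are positive semidefinite. Thus $m_3\le6m_2-\frac{45}4m_1+\frac{27}4$ and $n_3\ge3n_2-\frac94n_1$. By \eqref{mom},
$$5\le am_3-bn_3\le9a\Bigl(m_2-m_1+\frac34\Bigr)-\frac{45}4,$$
that is,
\begin{equation}\label{V2}
V\ge\frac{65}{36a}-D^2-D-\frac34 .
\end{equation}
Combining \eqref{Delta}--\eqref{V2}, we obtain
\begin{equation}\label{V3}
0\le\frac baV'\le\frac7{36a}+\frac34+D+D^2-D\Delta<\frac7{36a}+\frac34+0.306D-2.27D^2 .
\end{equation}
By \eqref{Delta} we have $b<1/3$, so \eqref{V3} gives $D<3/4$. Then \eqref{Delta} gives $1/a<1.313$, and thus $\frac7{36a}+\frac34<1.0054$. Using \eqref{V3} again, and finally \eqref{V2}, we find in turn
$$D<0.737,\quad \Delta<3.12,\quad b>0.23,\quad \alpha<0.69,\quad V'<0.2,\quad V>0.31 .$$

Let $d,d'$ be the projections of $S\xi,S\eta$ onto $U$, and let $o=\xi^TS\eta$. By \eqref{mom} we have $0=\xi^TS^2\eta=o\Delta+d^Td'$. Hence $o^2\le VV'/9$ and $\|d\|^2=V-o^2>0.3$. Now apply \eqref{rot} with bases of $e^\perp$ and $f^\perp$ that start with $e',d/\|d\|$ and $f',d/\|d\|$, respectively. Here $X_{11}+X_{22}<3.69$ and $(X_{12}-X_{21})^2=4b\|d\|^2>0.276$. Therefore
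$$L_2\le1+2D-\Bigl(\sqrt{3.69^2+0.276}-3.69\Bigr)<2.474-0.037=2.437,$$
a contradiction.\qed

Vertices that lie on no cycle will be handled by a potential function. Put $\psi_1(g)=\kappa\sqrt{1+g^2}$ and $\psi_2(g)=gZ(1/g)/z$, and define
$$\psi(g)=\begin{cases}Z(x+g)&\text{if }0\le g\le\gamma,\\ \psi_1(g)&\text{if }\gamma\le g\le\sqrt2,\\ \min\{\psi_1(g),\psi_2(g)\}&\text{if }g>\sqrt2.\end{cases}$$
For $g\ge1$ we have $zZ(x+g)\le Z(g)\le gZ(1/g)$. Hence
\begin{equation}\label{psi}
Z(x+g)\le\psi(g)\le\psi_1(g)\qquad\text{for all }g\ge0 .
\end{equation}

\begin{lemma}\label{pot}
If $g_1,g_2\ge0$ and $y=x+g_1+g_2$, then $y\,\psi(1/y)\le\psi(g_1)\psi(g_2)$.
\end{lemma}
\pf We may assume that $g_1\le g_2$.

{\bf Case 1.} $\psi(g_2)=\psi_1(g_2)$.

The matrix $T(x+g_1)$ maps $(1,g_2)^T$ to $(y,1)^T$. So
$$y\psi(1/y)\le\kappa\sqrt{1+y^2}\le Z(x+g_1)\psi_1(g_2)\le\psi(g_1)\psi(g_2).$$

{\bf Case 2.} $g_2\le\gamma$.

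If $g_1+g_2\ge\gamma$, then by concavity of $\log Z$ we may pass to the pair $(g_1+g_2-\gamma,\gamma)$, which is covered by Case 1. So let $y<x+\gamma$. By concavity, $\psi(g_1)\psi(g_2)\ge Z(y)/z$. If $y<1/\sqrt2$, this equals $y\psi_2(1/y)$ and we are done. For $y\ge1/\sqrt2$, the quotient $(1+y^2)/Z(y)^2=1-Z(y)^{-2}+Z(y)^{-4}$ is increasing. The inequality $\kappa\sqrt{1+y^2}\le Z(y)/z$ holds at $y=x+\gamma$ by Case 1, and therefore on all of $[1/\sqrt2,x+\gamma]$.

{\bf Case 3.} $g_2>\sqrt2$ and $\psi(g_2)=\psi_2(g_2)$.

Now $y>x+2\gamma=1/\gamma$, so $\psi(1/y)=Z(x+1/y)\le Z(1/y)/z$. Put $a=1/Z(x+g_1)\le1$ and $b=1/Z(1/g_2)$, so that $b^2\ge1/2$. With $p=a(1-b^2)$ and $U=ab+(1-a^2)(1-b^2)$, we have $y=U/p$ and $\psi(g_1)\psi(g_2)\ge1/(zp)$. It suffices to prove $Z(p/U)\le1/U$, which is equivalent to $p\le1-U^2$. By the Cauchy--Schwarz inequality, $U^2\le b^2+(1-a^2)(1-b^2)^2$. Hence $1-U^2\ge(1-b^2)(1+a^2)/2\ge p$.\qed

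The next three lemmas deal with the highly connected parts of a graph.

\begin{lemma}\label{cell}
Let $M,M'$ be real $2\times2$ matrices of norm at most $1$, with $(\det M)^2\le\theta$ and $(\det M')^2\le\theta$ for some $\theta\le1$. Let $C=MT(x\pm i)M'$. Then $\|C\|_F^2\le P(\theta)$, and $\|C\|\le\sigma$ if $\theta=z^2$. Moreover, $1\le\kappa\le\sigma$.
\end{lemma}
\pf Both $\|C\|_F^2$ and $\|Cw\|^2$, for a fixed complex vector $w$, have the form $\tr(M^TMW)$ with $W$ real and positive semidefinite. The eigenvalues of $M^TM$ are at most $1$ and have sum at most $1+\theta$. So this trace does not decrease when $M^TM$ is replaced by $\theta I+(1-\theta)ee^T$, where $e$ is a top unit eigenvector of $W$. In the same way we may then assume that $M'M'^T=\theta I+(1-\theta)e'e'^T$ for a real unit vector $e'$.

For $T=T(x\pm i)$ we have $\|T\|_F^2=x^2+3$ and $\|Te\|^2,\|Te'\|^2\le\mu$. Also
$$|e^TTe'|=\sup_{g\in\mathbb R}\frac{|e^TT(x+g)e'|}{\sqrt{1+g^2}}\le\kappa .$$
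Expanding now gives $\|C\|_F^2\le P(\theta)$. After the replacements $|\det C|=\theta$, so for $\theta=z^2$ we get $\|C\|^2+z^4/\|C\|^2\le P(z^2)$, and thus $\|C\|\le\sigma$. Finally, if $M=M'$ is the orthogonal projection onto $(1,\gamma)^T$, then $\|C\|=\kappa\ge Z(x)\ge1$.\qed

The Cauchy--Schwarz step in the following proof is a determinantal form of reflection positivity, as used by Lieb \cite{L}.

\begin{lemma}\label{kernel}
Let $uv$ be an edge of a simple $3$-connected cubic graph $H$ on $2j$ vertices, all of weight $x$. Into each edge $e$ insert a nonempty two-terminal graph $Q_e$ of type $(N_e,z)$ with positive weights, and suppose that the resulting graph $G$ is bipartite. Then there are functions $F,F'$ of $x$, depending only on $H$ and $uv$, such that

{\rm(a)} $\Phi(G)\le Fz^{-2j}\prod_eN_e$ and $\I(F)\le0.77j+0.255$;

{\rm(b)} $\|R(G-Q_{uv})\|\le F'z^{-2j}\prod_{e\ne uv}N_e$, with terminals $u,v$, and $\I(F')\le0.77j$.
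\end{lemma}
\pf (a) Take the decomposition of Lemma \ref{ears}. As $H$ is cubic, each vertex other than $v$ has two edges in the ear where it first appears, and its third edge goes to a later vertex. We build $G$ in the corresponding steps. We start with the initial cycle, including the graphs $Q_e$ on it. For each later ear before that of $v$, we add its inner vertices and its graphs $Q_e$. At the end we add $v$ and its three graphs $Q_e$.

Let $J$ be the diagonal matrix that is $1$ on one colour class and $-1$ on the other. The matrices $Y+JA$ and $Y+iA$ are diagonally similar, so $|\Phi|=|\det M|$ for the real symmetric matrix $M=JY+A$. Let $S$ be the part of $G$ built so far. A {\it port} is a vertex of $S$ with a neighbour outside $S$. Let $\Pi$ be the diagonal projection onto the ports, and put
$$D(S)=|\det(M_S+i\Pi)| ,$$
where $M_S$ is the principal submatrix on $S$. This is $|\Phi(S)|$, computed with weights $x\pm i$ at the ports. In particular, $D(G)=\Phi(G)$.

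The next piece $X$ is joined to $S$ by a matching of two or three edges. Call their ends in $X$ the {\it entries}. Let $M_2$ be $M_X$ with $i$ added on the diagonal at the new ports. Let $[X]^2$ be the sum of the squared moduli of all minors of $M_2$ obtained by deleting equally many rows and columns, possibly none, indexed by entries.

{\bf Claim.} $D(S\cup X)\le D(S)\,[X]$.

Let $M_1=M_S+i\Pi'$, where $\Pi'$ projects onto those ports of $S$ that are not adjacent to $X$. Both $M_1$ and $M_2$ are invertible, since the corresponding weights have positive real parts. Let $\Gamma_1,\Gamma_2$ be the principal submatrices of $M_1^{-1},M_2^{-1}$ at the ends of the matching. Then
$$D(S\cup X)=|\det M_1\det M_2\det(I-\Gamma_1\Gamma_2)|,\qquad D(S)=|\det M_1\det(I+i\Gamma_1)| .$$
By the Cauchy--Binet formula and the Cauchy--Schwarz inequality,
$$|\det(I-\Gamma_1\Gamma_2)|^2\le\det(I+\Gamma_1\Gamma_1^*)\det(I+\Gamma_2^*\Gamma_2).$$
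Since $i(M_1^{-1}-(M_1^{-1})^*)=2M_1^{-1}\Pi'(M_1^{-1})^*\succeq0$, we have $I+\Gamma_1\Gamma_1^*\preceq(I+i\Gamma_1)(I+i\Gamma_1)^*$. Jacobi's identity gives $|\det M_2|^2\det(I+\Gamma_2^*\Gamma_2)=[X]^2$. This proves the claim.

We now estimate the pieces. In each estimate we omit the product of the numbers $N_e$ belonging to the piece. By the singular value decomposition, $R(Q_e)/N_e$ is a product of two real matrices of norm at most $1$ and squared determinant at most $z^2$. We attach these two factors to the two ends of $e$. By Lemma \ref{cell}, each port along a cycle or path then contributes a factor of at most $\sigma$ to the norm.

If the initial cycle has $r_0\ge3$ vertices of $H$, Lemma \ref{ring} gives
\begin{equation}\label{init}
D(S)\le\sigma^{r_0}\bigl(1+z^{r_0}/\sigma^{r_0}\bigr)^2\le\sigma^{r_0}\bigl(1+z^3/(\kappa\sigma^2)\bigr)^2 .
\end{equation}

Let $X$ come from an ear with $r$ inner vertices. Then $t(X)\le z^{r+1}$ and $[X]^2=\|R(X)\|_F^2+2t(X)^2$, so $[X]$ is the sum of the singular values of $R(X)$. For $r\ge2$, \eqref{sv} gives $[X]\le\sigma^r(1+z^6/\sigma^4)$. For $r=1$, Lemma \ref{cell}, applied to the matrices $R(Q_e)/N_e$ with $\theta=z^4$, gives $[X]\le\omega_2$.

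Let $X$ consist of $v$ and $Q_1,Q_2,Q_3$, with the entries as first terminals. The squares of its eight principal minors have sum at most
$$\|R(Q_3)\|^2\,\|R(Q_1)T(x+i)R(Q_2)^T\|_F^2\le P(z^4).$$
The other minors correspond to paths between two entries. Each ordered pair of entries gives two of them. For the pair $(1,2)$, their moduli are $t(Q_1)t(Q_2)$ times the two elements in the first column of $R(Q_3)$, and similarly for the other five pairs. They contribute at most $6z^4$ in all, so $[X]\le\omega_6$.

Suppose that, before $v$, there are $a$ ears with $r=1$ and $b$ ears with $r\ge2$. An ear changes the number of ports by $r-2$, and there are three ports before the last step. So the initial cycle and the $b$ longer ears bring in $3+a+2b$ vertices of $H$, and $j=2+a+b$. Thus the bound in (a) holds with
$$F=(z^2\sigma\omega_2)^a\,\bigl(z^2\sigma^2(1+z^6/\sigma^4)\bigr)^b\,z^4\sigma^3\omega_6\bigl(1+z^3/(\kappa\sigma^2)\bigr)^2 .$$
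By Table \ref{tab}, $\I(F)\le0.77(a+b)+1.795=0.77j+0.255$.

(b) The matrix $R=R(G-Q_{uv})$ is nonnegative. Hence its norm is the supremum of $(1,g)R(1,g')^T/\sqrt{(1+g^2)(1+g'^2)}$ over $g,g'\ge0$. The numerator is $\Phi(G-Q_{uv})$ with weights $x+g$ at $u$ and $x+g'$ at $v$.

We repeat the argument for this graph, with two changes. First, $u$ is no longer a port. So one of the $r_0$ factors $\sigma$ on the right of \eqref{init} is replaced by $\kappa\sqrt{1+g^2}\ge Z(x+g)$. Second, the last piece has only two entries, and \eqref{sv} gives
$$[X]\le Z(x+g')+z^4/Z(x+g')\le z^{-1}\sqrt{\rho(1+g'^2)} .$$
So we may take $F'=F\kappa\sqrt\rho/(z\sigma\omega_6)$. By Table \ref{tab}, $\I(F')\le0.77(a+b)+1.52\le0.77j$.\qed

\begin{lemma}\label{trans}
Let $Q$ be bipartite with all weights at least $x$. Suppose that its terminals $u,v$ are distinct and nonadjacent, and that both have degree $2$ and weight $x$. Then $t(Q)\le z^2\|R(Q)\|$.
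\end{lemma}
\pf Let $W=(Y+iA)^{-1}$ for the graph $Q-u-v$. Its entries are real within a colour class and imaginary between the classes. Moreover, $\operatorname{Re}W=W^*YW$ and $\|W\|\le1/x$. Let $p,p'$ be the indicator vectors of the neighbourhoods of $u,v$, and put $a=p^TWp$, $a'=p'^TWp'$, $b=|p^TWp'|$ and $Z=Z(x)$. Taking Schur complements, we get
$$t(Q)=b\,\Phi(Q-u-v),\qquad (1,z)R(Q)(1,z)^T=\bigl((Z+a)(Z+a')\mp b^2\bigr)\Phi(Q-u-v),$$
with the upper sign if $u,v$ lie in the same class. It suffices to show that $(Z+a)(Z+a')\mp b^2\ge(1+Z^2)b$.

If $u,v$ lie in the same class, then $a,a'\ge0$ and $aa'\ge b^2$, so the left side is at least $Z^2+2Zb$. This is enough, since $b\le2/x$ implies $(Z-1)^2b\le2Z(Z-1)/(Z+1)\le Z^2$. Otherwise we use $a\ge x\|Wp\|^2\ge xb^2/2$, and the same bound for $a'$. The left side is then at least $Z^2+(xZ+1)b^2=Z^2(1+b^2)\ge(1+Z^2)b$.\qed

Call a bipartite chemical graph $G$ {\it reduced} if $G-u-v$ is disconnected for every edge $uv$ with both ends of degree $3$. By a {\it block} we mean a maximal $2$-connected subgraph. The blocks of a chemical graph are vertex-disjoint. We now fix a block $B$ of a reduced graph, and take all degrees in $B$.

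A {\it chain} is an induced subgraph $Q$ of $B$ that is joined to $B-Q$ by exactly two edges. The ends of these edges in $Q$ are its terminals. We also regard an edge of $B$ as carrying the empty chain. Since $B$ has no bridge, a nonempty chain is connected, and each of its bridges separates its terminals. Its $2$-edge-connected components, which we call {\it beads}, are therefore joined in series and are chains themselves. A bead is either a single vertex or {\it large}, that is, $2$-connected with distinct terminals. Let $\ell(Q)$ be the number of beads of $Q$, with large beads counted twice.

\begin{lemma}\label{struct}
The block $B$ has a vertex of degree $2$, and each vertex that is outside a large bead and adjacent to it has degree $2$. A large bead $Q$ with terminals $u,v$ has one of the following forms.

{\rm(i)} $Q$ consists of $u$, $v$ and two chains $Q_1,Q_2$ between them, one of which may be empty. If $Q_a$ has a large bead, then $\ell(Q_a)\ge4$.

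{\rm(ii)} $Q$ arises by inserting a nonempty chain into each edge of $H-uv$, where $H$ is a simple $3$-connected cubic graph containing the edge $uv$.
\end{lemma}
\pf Let $ab$ be an edge of $B$ with both ends of degree $3$. Since $G$ is reduced, $B-a-b$ is disconnected. By $2$-connectivity it has exactly two components, each joined by one edge to $a$ and by one edge to $b$. This has two consequences. First, $a$ and $b$ are joined by three edge-disjoint paths, so $ab$ lies in no $2$-edge-cut. Second, every third vertex is separated from $a$ by a $2$-edge-cut. These two facts cannot hold for all edges of a cubic graph, so $B$ has a vertex of degree $2$. The first fact also proves the statement about neighbours of large beads.

By submodularity of edge cuts, two chains in $Q-u-v$ that meet or are adjacent have a union that induces a chain. So the maximal nonempty chains in $Q-u-v$ are disjoint and nonadjacent. Replace each of them by an edge, and add a new edge $uv$. We obtain a bridgeless cubic multigraph $H$, in which $u$ and $v$ are joined by three edge-disjoint paths. A $2$-edge-cut of $H$ would have a side avoiding $u$ and $v$, and this side would yield a chain in $Q-u-v$ containing a vertex of $H$. This is impossible, so $H$ is $3$-edge-connected. Thus $H$ is a triple edge, or it is simple and $3$-connected.

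In the first case we have (i), because a large bead of $Q_a$ has a single-vertex bead on each side. In the second case, $B$ contains a subdivision of $H$, so no $2$-edge-cut of $B$ separates two vertices of $H$. By the second fact above, no edge of $H-uv$ carries the empty chain.\qed

Give the vertices of degree $3$ in $B$ the weight $x$, and give the vertices of degree $2$ arbitrary weights $y_v\ge x$. For $Q\subseteq B$, put $\nu(Q)=\prod_{v\in Q}Z(y_v)$. For the empty chain we set $k=0$.

\begin{lemma}\label{chain}
Every chain $Q$ has type $(F_Q\,\nu(Q),\,z^{\ell(Q)})$, where $F_Q$ is a function of $x$ that does not depend on the weights, and $\I(F_Q)\le0.77\,k(Q)$.
\end{lemma}
\pf We use induction on the order of $Q$. Types multiply in series, so it suffices to treat beads. For a single vertex we take $F_Q=1$. For a large bead of form (ii), the assertion follows from the induction hypothesis and Lemmas \ref{kernel}(b) and \ref{trans}.

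Let $Q$ have form (i), and put $N_a=F_{Q_a}\nu(Q_a)$ and $\ell_a=\ell(Q_a)$. Either $\ell_1+\ell_2\ge4$, or $Q$ is a $4$-cycle, in which case $s<0$ in \eqref{rec}. Raise the weights of $u,v$ to $x+g$, $x+g'$, and put $Z_u=Z(x+g)$, $Z_v=Z(x+g')$. In both cases Lemma \ref{ring} gives
$$(1,g)R(Q)(1,g')^T\le N_1N_2Z_uZ_v\Bigl(1+\frac{z^4}{Z_uZ_v}\Bigr)^2\le N_1N_2\Bigl(Z_u+\frac{z^4}{Z_u}\Bigr)\Bigl(Z_v+\frac{z^4}{Z_v}\Bigr).$$
Hence $\|R(Q)\|\le N_1N_2\rho/z^2=F_Q\nu(Q)$, where
\begin{equation}\label{FQ}
F_Q=\rho\,F_{Q_1}F_{Q_2}.
\end{equation}
The bound on $\I(F_Q)$ follows from $\I(\rho)<0.763$.

It remains to show that $t(Q)\le N_1N_2\rho$. If $\ell_1+\ell_2\ge4$, then
$$t(Q)\le t(Q_1)\Phi(Q_2)+t(Q_2)\Phi(Q_1)\le(z^{\ell_1}+z^{\ell_2})N_1N_2\le(1+z^4)N_1N_2 .$$
If $Q$ is a $4$-cycle whose other two vertices have weights $y,y'$, then $t(Q)$ is $yy'$ or $y+y'$, and so it is at most $Z(y)Z(y')=N_1N_2$. In either case \eqref{rho} completes the proof.\qed

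\begin{lemma}\label{block}
Let $r$ be a vertex of degree $2$ in $B$. If $B$ is a hexagon, assume that some vertex other than $r$ has weight at least $x+x/(x^2+2)$. Then there are functions $F_0,F_1$ of $x$, not depending on the weights, such that

{\rm(a)} $\Phi(B)\le F_0\,\nu(B)$ and $\I(F_0)\le0.77(k(B)-1)+0.355$;

{\rm(b)} if $y_r=x$ and $g=\Phi(B-r)/\Phi(B)$, then $z\psi(g)\Phi(B)\le F_1\nu(B)$, and $\I(F_1)\le0.777\,k(B)$.
\end{lemma}
\pf Note that $B-r$ is a chain.

{\bf Case 1.} $B-r$ has a bead $Q$ of form (ii).

Then $B-Q$ is a nonempty chain inserted into the edge $uv$ of $H$. Lemmas \ref{kernel}(a) and \ref{chain} give (a), with $\I(F_0)\le0.77(k(B)-1)+0.255$. For (b), we apply (a) with weight $x+g$ at $r$ and get $(1+g^2)\Phi(B)\le F_0\nu(B)\,zZ(x+g)$. By \eqref{psi} we may take $F_1=z^2\kappa^2F_0$, and $0.255+0.51<0.777$.

{\bf Case 2.} $B-r$ has no bead of form (ii).

Put $N=F_{B-r}\,\nu(B-r)$. Let $s$ be the signed sum in \eqref{rec} over the cycles through $r$. Suppose for the moment that $s\le\tau N$ with $\tau\ge0$. Lemma \ref{ring} then gives
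\begin{equation}\label{close}
\Phi(B)\le NZ(y_r)\bigl(1+\tau/Z(y_r)\bigr)^2\qquad\text{for all }y_r\ge x .
\end{equation}
So the inequality in (a) holds with $F_0=F_{B-r}(1+z\tau)^2$.

We claim that the inequality in (b) holds with $F_1=F_{B-r}L(\tau)$. Raising $y_r$ from $x$ to $x+g_0$ multiplies $\Phi(B)$ by $1+gg_0$. If $g\le\gamma$, put $p=1/Z(x+g)\in[\gamma,z]$ and $g_0=1/(x+2p)$. Then
$$\psi(g)=\frac{x+2p}{1+p^2}\,(1+gg_0),$$
and the claim follows from \eqref{close}. If $g>\gamma$, take $g_0=g$. Then \eqref{psi} and \eqref{close} give $\psi(g)\Phi(B)\le N\kappa^2(1+\tau\gamma)^2$, which corresponds to $p=\gamma$ in the definition of $L(\tau)$. It remains to find $\tau$.

{\bf Subcase 2.1.} $B$ is a cycle.

Here $F_{B-r}=1$ and $s=\pm1$. We may take $\tau=\tau_1$. Indeed, for a $4$-cycle $s<0$. For a hexagon $1/N\le\tau_1$ by the assumption. For longer cycles $1/N\le z^7\le z^4/Z(2x)\le\tau_1$. Table \ref{tab} gives $\I(F_0)<0.345$ and $\I(F_1)<0.776$.

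{\bf Subcase 2.2.} $B-r$ has a bead $Q$ of form (i).

Put $\ell'=\ell(B-r)-2$. Write $s=s_1+s_2$, where $s_a$ comes from the cycles that pass through $Q_a$. Then $|s_a|$ is the product of $t(Q_a)\Phi(Q_{3-a})$ and the values of $t$ for the other beads of $B-r$. By Lemma \ref{chain} and \eqref{FQ},
$$|s_a|\le z^{\ell(Q_a)+\ell'+2}N/\rho .$$
Suppose that $\ell(Q_a)+\ell'\le2$. By Lemma \ref{struct}, all beads of $Q_a$, and all beads of $B-r$ other than $Q$, are then single vertices. So $s_a$ comes from one cycle of length at most $5$. This is a $4$-cycle, and $s_a<0$. Therefore $s\le\tau_2N$ in every case.

By \eqref{FQ} we have $\I(F_{B-r})\le0.77(k(B)-2)+0.763$. The required bounds follow from Table \ref{tab}, since $0.763+0.362=0.77+0.355$ and $0.763+0.791=2\cdot0.777$.\qed

{\bf Proof of Theorem \ref{main}.}

Put $\varepsilon=10^{-4}$ and
$$\Omega(G)=E(G)-\frac{4n}\pi-c\,(m-n)+\varepsilon q(G).$$
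We have $\Omega(C_6)=\beta$, and we must show that $\Omega(G)<\beta$ for every other chemical graph. If $G$ is a tree, then $E(G)\le E(P_n)$ by \cite{G77}. Also
$$z^n\Phi(P_n)=\frac{1-(-z^2)^{n+1}}{1+z^2}\le z^2\Phi(P_2)\qquad(n\ge1),$$
so $\Omega(G)\le2-8/\pi+c<\beta$. From now on $G\neq C_6$ has a cycle. We treat bipartite graphs first, by induction on $m$.

{\bf Case 1.} $G$ is bipartite and not reduced.

There is an edge $uv$ with both ends of degree $3$ such that $G-u-v$ is connected. Then $G-uv$ is connected too. The two deletions lower the cyclomatic number by $3$ and by $1$, respectively. Pendant hexagons are disjoint, and each new one contains a vertex whose degree has dropped. Hence $q(G)\le q(G-uv)+3$ and $q(G)\le q(G-u-v)+7$. By Lemma \ref{edge} and $c>0.7775$, one of the inequalities
\begin{align*}
\Omega(G)-\Omega(G-uv)&\le0.777-c+3\varepsilon<0,\\
\Omega(G)-\Omega(G-u-v)&\le4.875-8/\pi-3c+7\varepsilon<0
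\end{align*}
holds. So $\Omega(G)<\beta$ by induction.

{\bf Case 2.} $G$ is reduced.

A {\it branch} is a component $X$ of $G-e$ for a bridge $e$, rooted at the end $r$ of $e$ in $X$. With all weights equal to $x$, put
$$g_X=\frac{\Phi(X-r)}{\Phi(X)},\qquad \Psi(X)=z^{|X|+1}\,\Phi(X)\,\psi(g_X).$$
The root has degree at most $2$ in $X$. So Jensen's inequality gives
\begin{equation}\label{glow}
g_X=x\bigl((x^2I+A(X)^2)^{-1}\bigr)_{rr}\ge\frac x{x^2+2}.
\end{equation}
We also allow the empty branch, with $g_X=0$ and $\Psi(X)=1$. Let $q_X$ be $k(X)$ minus the number of pendant hexagons of $G$ contained in $X$.

Let $B$ be a block, and suppose that a branch $X_v$, possibly empty, hangs from each vertex $v$ of $B$. Let $G'$ be the union of $B$ with these branches and their bridges. By \eqref{rec}, $\Phi(G')=\Phi(B)\prod_v\Phi(X_v)$, where $B$ now has the weights $y_v=x+g_{X_v}$. By \eqref{psi},
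\begin{equation}\label{fold}
z^{|G'|}\Phi(G')\le\frac{\Phi(B)}{\nu(B)}\prod_v\Psi(X_v).
\end{equation}

{\bf Claim.} $\I(\Psi(X))\le c\,k(X)-\varepsilon q_X$ for every branch $X$.

We use induction on $|X|$. Suppose first that $r$ lies on no cycle. Then two branches $X_1,X_2$, possibly empty, hang from $r$. With $y=x+g_{X_1}+g_{X_2}$, we have $\Phi(X)=y\Phi(X_1)\Phi(X_2)$ and $g_X=1/y$. Lemma \ref{pot} gives $\Psi(X)\le\Psi(X_1)\Psi(X_2)$, as required.

If $X$ is a hexagon, then $g_X=h\le\gamma$. So $\Psi(X)=\Lambda$ and equality holds.

Otherwise $r$ lies in a block $B$, and if $B$ is a hexagon then a nonempty branch inside $X$ hangs from another of its vertices. By \eqref{glow}, Lemma \ref{block}(b) applies. Together with \eqref{fold} it gives $\Psi(X)\le F_1\prod_v\Psi(X_v)$. Since $\I(F_1)\le(c-\varepsilon)k(B)$, the claim follows.

Now take any block $B$ of $G$. If it is a hexagon, then a nonempty branch hangs from one of its vertices, and we let $r$ be a different vertex. Otherwise let $r$ be any vertex of degree $2$ in $B$. We apply \eqref{fold} with $G'=G$. By \eqref{norm}, Lemma \ref{block}(a) and the claim,
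$$\Omega(G)\le(0.77-c)(k(B)-1)+0.355+\varepsilon k(B)\le0.355+\varepsilon<\beta .$$
This completes the induction for bipartite graphs.

{\bf Case 3.} $G$ is not bipartite.

The bipartite double cover $\widetilde G$ is a chemical graph with $2n$ vertices, $2m$ edges and energy $2E(G)$. Unless $G=C_3$, every pendant hexagon of $\widetilde G$ is one of the two lifts of a pendant hexagon of $G$. So $q(\widetilde G)\ge2q(G)-2$ in all cases, and
$$2\,\Omega(G)\le\Omega(\widetilde G)+2\varepsilon\le\beta+2\varepsilon<2\beta .$$
The proof is complete.\qed

{\bf Proof of Corollary \ref{cor}.}

Put $z'=1/Z(x+h)$. Since $h\le\gamma$, we have $h\le z'\le z$. By \eqref{rec},
$$z^n\Phi(P_{n,k})=\Lambda^{k-2}(1+z^6)^4\,\Theta,\qquad \Theta=(1,h)\bigl(z'T(x+h)\bigr)^{k-2}\bigl(zT(x)\bigr)^{n-7k+2}(1,h)^T .$$
The symmetric matrix $T(y)/Z(y)$ has the eigenvalues $1$ and $-Z(y)^{-2}$. So each of its powers is a convex combination of $I$ and the matrix itself. Thus $\Theta$ is a convex combination of the four numbers
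$$z(x+2h),\qquad 1+h^2,\qquad z'(x+3h),\qquad zz'\bigl((x+2h)(x+h)+1\bigr).$$
The first of these is the smallest. The comparison with the second follows from $\|T(x)\|=1/z$. For the third, note that $z/z'=1+h/(x+z+z')\le1+h/(x+2h)$. For the fourth, note that $1/z'=x+h+z'$, and that $z'\le1/(x+2h)$ as a consequence.

Since
$$\frac{x+2h}x=\frac{(x^2+2)(x^2+5)}{(x^2+1)(x^2+4)},$$
we get $\I(\Theta)\ge2(\sqrt2+\sqrt5-3)-4/\pi>0.027$. By \eqref{norm} and $c<0.78$,
$$E(P_{n,k})>\frac{4n}\pi+c\,(k-2)+2\beta+0.027>\frac{4n}\pi+c\,(k-1)+\beta-0.4 .$$
Theorem \ref{main} gives the upper bound, and it also shows that $10^{-4}q(G)<0.4$.\qed

\end{document}
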